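\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ha}{\tfrac12}
\newcommand{\tq}{\tilde q}
\newcommand{\ka}{\kappa}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\title{Open string bound states and the absolute Cardy condition\\
in $SL(2,\R)/U(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the open string spectra of the D1-branes and the double-sheeted
D2-branes of the cigar $SL(2,\R)_k/U(1)$ for every real level $k>2$. The Cardy
condition for these non-compact branes has so far been checked only after a
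subtraction, which removes part of the spectrum. We impose instead a cutoff on
the radial coordinate, keep the reflection of all descendants, and carry out the
modular transformation exactly. Besides the known continuum, both kinds of branes
carry an infinite tower of bound states. These fill the discrete representations
with $\frac12<j<\frac{k-1}{2}$, each allowed one occurring once, and for $k>3$
they include the marginal operator that moves the brane. We also obtain the
absolute density of the continuum and the mixed D0--D1 and D1--D2 amplitudes.
At large $k$ the D2-brane spectrum agrees with the one derived from the
Born--Infeld action.
\end{abstract}

\section{Introduction}

The boundary state of a D-brane records its couplings to closed strings, and
worldsheet duality turns this information into a spectrum of open strings. The
Cardy condition \cite{Cardy} requires the result to be a trace over a Hilbert
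space, with non-negative integer multiplicities. For compact branes this is a
sharp test. The overlap of two non-compact branes, on the other hand, diverges
with their volume. The usual remedy, introduced for Liouville theory and
Euclidean $AdS_3$ in \cite{FZZ,Teschner,PST}, is to subtract the amplitude of a
reference pair of branes, or to discard a double pole from the closed string
integrand. Only a relative form of the Cardy condition is then verified.

This is the present situation for the cigar $SL(2,\R)_k/U(1)$. Ribault and
Schomerus \cite{RS} constructed D0-, D1- and D2-branes by descent from Euclidean
$AdS_3$. Fotopoulos, Niarchos and Prezas \cite{FNP} used the modular bootstrap at
even integer $k$. They recovered the D0- and D1-branes and found a new family of
D2-branes, which stay outside a minimal distance from the tip and were later
understood to have two sheets \cite{FNP2}. They checked the Cardy condition for
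pairs of branes of the same gluing type, in the subtracted form. The resulting
D1--D1 and D2--D2 spectra are purely continuous. Later work extended the list of
branes, treated the supersymmetric coset and computed boundary two-point
functions \cite{IPT,Hosomichi,IPTlst,Ribault,CHR}. As far as we know, the
overlaps of non-compact branes have always been compared in the relative form.

A subtraction hides every part of the spectrum that is common to the two
amplitudes, and there is reason to think that something is hidden here. Changing
the distance of a brane from the tip is a normalizable deformation at large $k$,
so it should be generated by a normalizable open string state. Discrete
representations occur on the parent $AdS_2$ branes \cite{LOPT}, they have been
anticipated on extended branes of the cigar \cite{Fotopoulos,AMT}, and bound
states on non-compact branes of $\mathcal N=2$ Liouville theory were exhibited in
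\cite{BT}. We are not aware of a derivation of the discrete spectrum given below,
or of its multiplicities, from the boundary states.

In this paper we establish the Cardy condition without a subtraction, for the
three families of \cite{FNP} and for all real $k>2$. We cut off the zero mode of
the radial coordinate. The closed string amplitude then acquires a finite term
which depends on the winding, the momentum and the oscillator level, and which is
fixed by the bulk reflection matrix. Its modular transform contains the discrete
characters
\begin{equation}\label{main}
\sum_{m\in\Lambda}\ \ \sum_{j\in m+\Z,\ \frac12<j<\frac{k-1}{2}}\lambda^d_{j,m}~,
\end{equation}
each with coefficient one. For two D1-branes at relative angle $\theta_{12}$ the
lattice is $\Lambda=\frac{k}{2\pi}\theta_{12}+\frac k2\Z$. For two D2-branes with
relative Wilson line $\alpha_{12}$ there are two such sums, with
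$\Lambda=\alpha_{12}+\Z$ and $\Lambda=\alpha_{12}+\frac k2+\Z$. The rest of the
amplitude has exactly the form that scattering theory requires of a continuum.
We also compute the overlaps between branes of different gluing types, which
were left open in \cite{FNP}. They contain no bound states of non-compact branes.

The physical input consists of worldsheet duality and the standard description
of the asymptotic region by free fields, with a reflection matrix that commutes
with the chiral algebra. The modular identities do not depend on this input and
are proved in the Appendices. Several ingredients are borrowed. The reflection
matrix on descendants was introduced for Liouville theory in \cite{ZZ} and
studied for the cigar in \cite{KL}. Level-dependent densities of states were
obtained from spin chains in \cite{BKKL,BKL} and, with open boundaries, in
\cite{FGK}. Appendix B adapts to the annulus the treatment of the torus in
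\cite{MOS,HPT}. Mixed overlaps were expressed through twisted characters in the
$\mathcal N=2$ setting in \cite{ES}.

The paper is organized as follows. Section 2 collects the characters and the
determinant of the reflection matrix. Section 3 introduces the boundary states,
evaluates the cutoff amplitude and states the basic modular identity. Section 4
applies it to the Cardy conditions. Section 5 compares the spectra with the
geometry of the branes, and Section 6 contains our conclusions. The determinant
is derived in Appendix A and the modular identity in Appendices B and C.

\section{$SL(2,\R)/U(1)$ characters and the reflection matrix}

\subsection{Representations and characters}

We write $\ka=k-2$, $q=e^{-2\pi t}$, $T=1/t$ and $\tq=e^{-2\pi T}$. A tilde on a
function means that $q$ is replaced by $\tq$. The letter $x$ always denotes an
element of $\Z+\frac12$. The continuous and discrete characters of charge $m$ are
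\begin{equation}
\lambda^c_{P,m}=\frac{q^{P^2/\ka+m^2/k}}{\eta^2}~,\qquad
\lambda^d_{j,m}=\frac{q^{-(j-\frac12)^2/\ka+m^2/k}}{\eta^2}\,S(m-j+\ha)~,
\end{equation}
where $\eta=\eta(it)$, $m-j\in\Z$ and $S(x)=\sum_{s\ge0}(-1)^sq^{s^2/2+sx}$.
The discrete representations are unitary for $0<j<k/2$ and have lowest weight
\begin{equation}\label{weight}
h=-\frac{j(j-1)}{\ka}+\frac{m^2}{k}+\max(j-m,0)~.
\end{equation}
The labels $(j,m)$ and $(\frac k2-j,\frac k2-m)$ give conjugate representations
with equal characters. We need the identities (see Appendices A and C of \cite{FNP})
\begin{gather}
S(x)+S(-x)=1~,\qquad q^{x+\frac12}S(x+1)=S(-x)~,\label{Sid}\\
\sum_x S(x)\,e^{2\pi iux}=\frac{i\eta^3}{\theta_1(u|it)}~,\qquad
0<\operatorname{Im}u<t~,\label{theta}
\end{gather}
with the convention $\theta_1'(0)=2\pi\eta^3$.

Far from the tip the theory consists of a compact boson $X$ and a linear dilaton
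field $\phi\simeq2\rho$, where $\rho$ is the radial coordinate. A bulk primary of
spin $j$ behaves as $e^{-j\phi}$. The continuous representation with
$j=\frac12+iP$ is the Fock space $F_{j,m}$ of these two bosons. Charge
conjugation $\CC:X\to-X$ acts on $F_{j,0}$, where
$\Tr\,\CC q^{L_0-c/24}=q^{P^2/\ka}/\eta(2it)$. The $\CC$-twisted representations,
in which $X$ has half-integer modes, have characters
\begin{equation}
\lambda^{\rm tw}_P=\frac{q^{P^2/\ka}}{\eta(it/2)}
=\frac{q^{P^2/\ka-1/48}}{\prod_{n\geq1}(1-q^n)(1-q^{n-1/2})}~.
\end{equation}
The elementary modular transformations are $\tilde\eta^2=t\eta^2$,
$\eta(2iT)=\sqrt{t/2}\,\eta(it/2)$ and
\begin{align}
\tq^{\,p^2/\ka}&=\sqrt{\frac{8t}{\ka}}\int_0^\infty dP\,
\cos\frac{4\pi pP}{\ka}\;q^{P^2/\ka}~,\label{gauss}\\
\sum_{m\in m_0+\beta\Z}q^{m^2/k}&=\frac1\beta\sqrt{\frac{kT}{2}}
\sum_{\mu\in\frac{k}{2\beta}\Z}e^{4\pi i\mu m_0/k}\,\tq^{\,\mu^2/k}~.\label{poisson}
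\end{align}

\subsection{Reflection of primaries and descendants}

A closed string scattering state has the asymptotic wavefunction
\begin{equation}\label{scat}
(2\pi)^{-1/2}\big(e^{-iP\phi}\,v+e^{iP\phi}R(P)v\big)~,\qquad
R=R_0\;\RR\otimes\bar\RR~,
\end{equation}
where $v$ is a state of the left- and right-moving oscillators and $R$ is
unitary. The chiral matrix $\RR:F_{j,m}\to F_{1-j,m}$ is the intertwiner of the
chiral algebra that equals one on the primary \cite{ZZ,KL}. The scalar $R_0$ is
the reflection amplitude of the primary. We need it for zero momentum $n$ and
winding $w$, where we put $\mu=kw/2$, and for zero winding and even $n$, where we
put $\mu=n/2$. In both cases eq.\ (2.13) of \cite{RS} gives
\begin{equation}\label{R0}
R_0=\nu_b^{2iP}\,\frac{\Gamma(2iP)\,\Gamma(1+2iP/\ka)}{\Gamma(-2iP)\,\Gamma(1-2iP/\ka)}
\prod_\pm\frac{\Gamma(\frac12\pm\mu-iP)}{\Gamma(\frac12\pm\mu+iP)}~,
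\end{equation}
with a constant $\nu_b$ that can be changed by a shift of $\phi$.

In Appendix A we show that the determinant of $\RR$ at level $N$ is
\begin{equation}\label{det}
\det\RR_N=\prod_{x>0}\prod_\pm\Big(\frac{x\pm m-iP}{x\pm m+iP}\Big)^{d_x(N)}
\prod_{r,s\ge1}\Big(\frac{a_{rs}-iP}{a_{rs}+iP}\Big)^{p_2(N-rs)},\qquad
a_{rs}=\frac{r+s\ka}{2}~.
\end{equation}
Here $\sum_Np_i(N)q^N=\prod_{n\ge1}(1-q^n)^{-i}$ and
$\sum_Nd_x(N)q^N=S(-x)\sum_Np_2(N)q^N$. We refer to the two products as charged
and neutral. Let $\ell_a(P)=a/(a^2+P^2)$, with $\ell_0=0$. The phase derivative,
averaged over the Fock space, is
\begin{gather}
\Delta(P,m)\equiv\frac{\Tr\,q^N\frac1{2i}\RR^{-1}\partial_P\RR}{\Tr\,q^N}
=\Delta_{\rm ch}(P,m)+\Delta_0(P)~,\label{Delta}\\
\Delta_{\rm ch}=-\sum_{x>0}S(-x)\,(\ell_{x+m}+\ell_{x-m})~,\qquad
\Delta_0=-\sum_{r,s\ge1}q^{rs}\ell_{a_{rs}}~.\nonumber
\end{gather}
For $m=0$ we also obtain in Appendix A the same average with $\CC$ inserted:
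\begin{equation}\label{DeltaC}
\frac{\Tr\,\CC q^N\frac1{2i}\RR^{-1}\partial_P\RR}{\Tr\,\CC q^N}
=-\sum_{r,s\ge1}(-1)^rq^{rs}\ell_{a_{rs}}~.
\end{equation}

\section{Boundary states and the radial cutoff}

\subsection{The boundary states}

A-type branes couple to closed strings with $w=0$ and B-type branes to those with
$n=0$. The two gluing conditions differ by $\CC$. We normalize the continuous
Ishibashi states so that their overlaps are $\delta(P-P')\tilde\lambda^c$, and set
\begin{equation}
\Omega(P,\mu)^2=\frac{\cosh2\pi P+\cos2\pi\mu}{\sinh2\pi P\,\sinh(2\pi P/\ka)}~.
\end{equation}
The wavefunctions are
\begin{align}
{\bf D0}\ (\text{B-type}):\quad&\Psi=\sqrt2\,(k/\ka)^{1/4}\;\Omega(P,\tfrac{kw}{2})^{-1}~,\\
{\bf D1}\ (\text{A-type}):\quad&\Psi_{\sigma,\theta}=\sqrt2\,(k\ka)^{-1/4}\,e^{in\theta}\;
\frac{e^{4\pi i\sigma P/\ka}+(-1)^ne^{-4\pi i\sigma P/\ka}}{2}\;\Omega(P,\tfrac n2)~,\\
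{\bf D2}\ (\text{B-type}):\quad&\Psi_{\sigma,\alpha}=\sqrt2\,(k/\ka)^{1/4}\,e^{2\pi iw\alpha}\,
\cos\frac{4\pi\sigma P}{\ka}\;\Omega(P,\tfrac{kw}{2})~,
\end{align}
with real $\sigma,\theta,\alpha$. We have omitted a phase, common to all branes in
a given sector, which makes $\Psi$ meromorphic and ensures the reflection
property. Only the D0-brane couples to discrete closed strings, and we will not
need those couplings.

These are the B-type class 1, A-type class 2$'$ and B-type class 2 states of
\cite{FNP}, written for real $k$ and with continuous angle $\theta$ and Wilson
line $\alpha$. The first two go back to \cite{RS}. The B-type class 2 state of
\cite{FNP} is twice our D2-brane. The label $\sigma$ measures the distance from
the tip.

\subsection{The closed string channel}

Let $\Pi_L$ project onto the region where the zero mode of $\phi$ is less than
$L$. We define
\begin{equation}
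Z_{12}=\langle B_1|\,e^{-\pi TH/2}\,\Pi_L\,e^{-\pi TH/2}\,|B_2\rangle~,\qquad
H=L_0+\bar L_0-\tfrac{c}{12}~,
\end{equation}
and drop terms that vanish as $L\to\infty$. The cutoff is immaterial if one of the
branes is the D0-brane.

Fix $n$, $w$ and the oscillator level. The state $e^{-\pi TH/2}|B\rangle$ is a
superposition of the states (\ref{scat}) with $v=f(P)$. The reflection property
reads $f(-P)=R(P)f(P)$, so the asymptotic wavefunction is
$(2\pi)^{-1/2}\int_\R dP\,e^{-iP\phi}f(P)$. If $f$ is regular at $P=0$, the state is
normalizable and the cutoff can be removed. Otherwise $f=f_{-1}/P+f_0+\dots$. This
happens for the D1-brane when $n$ is even and for the D2-brane when
$\mu\notin\Z+\frac12$. In these sectors $\RR(0)=1$ and $R(0)=-1$, and the
reflection property gives $f_0=\frac12\partial_PR(0)f_{-1}$.

Multiply $f$ by $P^2/(P^2+\varepsilon^2)$. The state becomes normalizable, and the
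pole at $P=-i\varepsilon$ gives it the tail
$-i\sqrt{\pi/2}\,(f_{-1}-i\varepsilon f_0)e^{-\varepsilon\phi}$. The scalar product of
two such states is
\[
\frac{\pi}{4\varepsilon}\langle f_{-1},f'_{-1}\rangle+\fp\int_0^\infty dP\,\langle f,f'\rangle
+O(\varepsilon)~.
\]
The integrand is even in $P$, and the finite part is defined by
$\fp\int_0^\infty=\frac12\int_{\R+i0}$. The region $\phi>L$ contributes
\[
\frac\pi2\Big(\frac1{2\varepsilon}-L\Big)\langle f_{-1},f'_{-1}\rangle
-\frac{i\pi}{4}\big(\langle f_{-1},f'_0\rangle-\langle f_0,f'_{-1}\rangle\big)+O(\varepsilon)~.
\]
We subtract this, let $\varepsilon\to0$ and use that $\partial_PR(0)$ is
anti-Hermitian. The cutoff overlap is
\begin{equation}\label{cut}
\fp\int_0^\infty dP\,\langle f,f'\rangle+\frac\pi2\Big\langle f_{-1},
\Big(L+\frac1{2i}R^{-1}\partial_PR\big|_{P=0}\Big)f'_{-1}\Big\rangle~.
\end{equation}

The residues $f_{-1}$ and $f'_{-1}$ are Ishibashi states, so the matrix element
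reduces to chiral traces. Suppose that the branes have the same gluing type and
that $\bar\Psi_1\Psi_2=A/P^2+O(1)$ in some sector. Summing (\ref{cut}) over levels,
we find that this sector contributes
\begin{equation}\label{closed}
\fp\int_0^\infty dP\;\bar\Psi_1\Psi_2\,\tilde\lambda^c_{P,\mu}
+\frac\pi2\,A\,\big[L+\Upsilon(\mu)\big]\,\tilde\lambda^c_{0,\mu}~,
\end{equation}
where (\ref{R0}) and (\ref{Delta}) give
\begin{equation}\label{Ups}
\Upsilon(\mu)=c_0-\psi(\ha+\mu)-\psi(\ha-\mu)+2\tilde\Delta(0,\mu)~.
\end{equation}
Here $\psi=\Gamma'/\Gamma$, and $c_0,c_1,\dots$ denote constants that depend only
on $k$. For different gluing types the traces contain $\CC$, and (\ref{DeltaC})
replaces (\ref{Delta}).

The first term of (\ref{closed}) is the amplitude considered in \cite{FNP}.
Keeping it alone amounts to placing the cutoff at a position that depends on the
charges and the oscillator level of the closed string. Such a cutoff has no
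meaning in the open string channel.

\subsection{The open string channel}

For a Schr\"odinger operator on the half-line with $\nu$ channels, a short-range
potential and reflection matrix $R$, the cutoff heat trace is given by the
Friedel--Krein formula \cite{Newton}
\begin{equation}\label{FK}
\Tr\,\Pi_Le^{-tH}=\sum_{\text{bound}}e^{-tE}+\frac14\Tr R(0)
+\frac1\pi\int_0^\infty dP\Big[\nu L+\frac1{2i}\partial_P\log\det R\Big]e^{-tP^2}~.
\end{equation}
We apply it at each charge $m$ and each level. Boundary operators behave as
$e^{-j\phi/2}$, so $L$ is replaced by half the open string cutoff $L_o$. By chiral
symmetry the reflection matrix is $R_\partial\otimes\RR$, where $R_\partial$ is a
$\nu\times\nu$ matrix that does not depend on the level.

The two cutoffs are related as follows. In the asymptotic region the zero modes
of the two channels differ by a Gaussian fluctuation of mean zero, which has no
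effect at large $L$, and by a Weyl transformation. Indeed, the strip of width $\pi$
is obtained from the cylinder of circumference $2\pi$ by scaling lengths by $t$.
Since $e^{-j\phi}$ has dimension $2j/\ka+O(j^2)$, we have
\begin{equation}\label{Weyl}
L_o=L+\frac2\ka\log t~.
\end{equation}

The \emph{absolute Cardy condition} is the requirement that $Z_{12}$ take the form
(\ref{FK}). Thus each channel must contribute the density
$\frac1\pi(\frac12L_o+\Delta)$ and, generically, the threshold term
$-\frac14\lambda^c_{0,m}$. The rest of the density must be independent of $t$. What
then remains must be a sum of discrete characters with non-negative integer
coefficients. This last part is unambiguous, because the point masses of a
spectral measure are determined by its Laplace transform.

\subsection{The modular identity}

We define two amplitudes of the required form, each with one channel:
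\begin{gather}
Z_\pm(m)=-\frac14\lambda^c_{0,m}+\frac1\pi\int_0^\infty dP\,
\Big[\frac{L_o}{2}+\Delta(P,m)+\xi(P)-\re\psi(\ha\mp m+iP)\Big]\lambda^c_{P,m}~,\label{Zpm}\\
\xi(P)=c_1+\sum_{r,s\ge0,\ (r,s)\ne(0,0)}\Big(\frac1{a_{rs}}-\ell_{a_{rs}}(P)\Big)~.\label{xi}
\end{gather}
Up to a constant, $\xi$ is the phase derivative $\frac1{2i}\partial_P\log$ of
$\Gamma_2(2iP|1,\ka)/\Gamma_2(-2iP|1,\ka)$. This ratio of double gamma functions is
familiar from the boundary two-point function of Liouville theory \cite{FZZ}.
For a lattice $\Lambda=m_0+\beta\Z$ we put
\begin{equation}\label{block}
\ZZ(\Lambda)=\sum_{m\in\Lambda}\Big[\,Z_+(m)+Z_-(m-\tfrac k2)
+\sideset{}{'}\sum_{j\in m+\Z,\ \frac12\le j\le\frac{k-1}{2}}\lambda^d_{j,m}\,\Big]~.
\end{equation}
The prime assigns weight $\frac12$ to the endpoints $j=\frac12$ and
$j=\frac{k-1}{2}$, which occur only when $m$ or $m-\frac k2$ is a half-integer. They
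lie at the threshold of the continuum and belong with the term $\frac14\Tr R(0)$.

Our basic result is the following identity. \emph{There is a constant $c_1$,
depending only on $k$, such that for all $k>2$, $t>0$, $\beta>0$ and real $m_0$}
\begin{equation}\label{identity}
\boxed{\ \frac{\sqrt{k\ka}}{8\pi\beta}\sum_{\mu\in\frac{k}{2\beta}\Z}
e^{4\pi i\mu m_0/k}\,\big(1+e^{-2\pi i\mu}\big)\big[L+\Upsilon(\mu)\big]\,
\tilde\lambda^c_{0,\mu}=\ZZ(m_0+\beta\Z)\ }
\end{equation}
At half-integer $\mu$ the product $(1+e^{-2\pi i\mu})\Upsilon(\mu)$ is defined by
continuity. The proof is given in Appendices B and C. Note that the function
$\Delta$, the coefficient $-\frac14$ and the shift (\ref{Weyl}) were all prescribed
in advance, and that the modular transformation produces each of them.

\section{Cardy consistency conditions}

We now go through all pairs of branes. The D0--D0 overlap is the sum of the
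identity characters \cite{RS,FNP} and needs no further discussion. We abbreviate
$\mathsf c_i=\cos(4\pi\sigma_ip/\ka)$ and $\mathsf s_i=\sin(4\pi\sigma_ip/\ka)$, and define
\begin{equation}
\varrho[g](P)=\frac8\ka\;\fp\int_0^\infty dp\;
\frac{\cos(4\pi pP/\ka)\;g(p)}{\sinh2\pi p\,\sinh(2\pi p/\ka)}~.
\end{equation}
In each case the first term of (\ref{closed}) is transformed with (\ref{gauss}) and
(\ref{poisson}). The integrals may be interchanged because $p$ can be taken on a
line slightly above the real axis, where the integrand decays exponentially.

\subsection{A-A overlaps}

\noindent$\bullet$ \emph{D1 -- D1}

Let $\theta_{12}=\theta_2-\theta_1$. The product of the wavefunctions is
\[
\bar\Psi_1\Psi_2=\frac{2\,e^{in\theta_{12}}}{\sqrt{k\ka}}\;
\frac{g_+(p)+(-1)^ng_-(p)}{\sinh2\pi p\,\sinh(2\pi p/\ka)}~,\qquad
g_\pm=\mathsf c_1\mathsf c_2\cosh^2\pi p\pm\mathsf s_1\mathsf s_2\sinh^2\pi p~.
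\]
It has a double pole only for even $n$, with
$A=\pi^{-2}\sqrt{\ka/k}\,e^{in\theta_{12}}$. Hence $\mu=n/2$ is an integer in the
second term of (\ref{closed}), and $1+e^{-2\pi i\mu}=2$. The sum of these terms is
the left side of (\ref{identity}) with $\beta=k/2$ and $m_0=k\theta_{12}/2\pi$. With
$m_w=m_0+kw/2$ we obtain
\begin{equation}\label{D1D1}
Z_{\rm D1,D1}=\ZZ\big(m_0+\tfrac k2\Z\big)
+\sum_{w\in\Z}\int_0^\infty dP\;\varrho[g_{(-1)^w}](P)\,\lambda^c_{P,m_w}~.
\end{equation}
There are two channels for each $w$. Even $w$ describes strings between
corresponding ends of the two branes, and odd $w$ strings between opposite ends.
Comparison with (\ref{FK}) gives
\begin{equation}
\frac1{2i}\partial_P\log\det R_\partial=\pi\varrho[g_{(-1)^w}]+2\xi(P)
-\sum_\pm\re\psi(\ha\pm m_w+iP)~,
\end{equation}
and the bound states are those of (\ref{main}).

\subsection{B-B overlaps}

\noindent$\bullet$ \emph{D0 -- D2}

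The factors $\Omega$ cancel, and (\ref{gauss}) and (\ref{poisson}) give
\begin{equation}
Z_{\rm D0,D2}=\sum_{n\in\Z}\lambda^c_{\sigma,\alpha+n}~.
\end{equation}

\noindent$\bullet$ \emph{D2 -- D2}

Let $\alpha_{12}=\alpha_2-\alpha_1$ and $\mu=kw/2$. Now
\[
\frac\pi2A=\frac{\sqrt{k\ka}}{4\pi}\,e^{2\pi iw\alpha_{12}}(1+\cos2\pi\mu)
=\frac{\sqrt{k\ka}}{8\pi}\,e^{2\pi iw\alpha_{12}}\big(1+e^{2\pi i\mu}\big)\big(1+e^{-2\pi i\mu}\big)~.
\]
The second term of (\ref{closed}) therefore gives two copies of (\ref{identity}) with
$\beta=1$, one with $m_0=\alpha_{12}$ and one with $m_0=\alpha_{12}+\frac k2$. Any terms
with half-integer $\mu$ cancel between the two copies, as they must, since these
sectors have no pole. We find
\begin{align}\label{D2D2}
Z_{\rm D2,D2}={}&\ZZ(\alpha_{12}+\Z)+\ZZ(\alpha_{12}+\tfrac k2+\Z)\\
&+\sum_{m\in\alpha_{12}+\Z}\int_0^\infty dP\,\Big\{\varrho[\mathsf c_1\mathsf c_2\cosh2\pi p]\,\lambda^c_{P,m}
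+\ha\varrho[\mathsf c_1\mathsf c_2]\big(\lambda^c_{P,m+\frac k2}+\lambda^c_{P,m-\frac k2}\big)\Big\}~.\nonumber
\end{align}
There are two channels on the lattice $\alpha_{12}+\Z$ and one on each of the
lattices $\alpha_{12}\pm\frac k2+\Z$. These are the four ways of joining two
double-sheeted branes whose sheets carry a relative Wilson line $k/2$.

Both (\ref{D1D1}) and (\ref{D2D2}) satisfy the absolute Cardy condition. At any
fixed level and charge, the density is positive on a given bounded range of $P$
once $L$ is large. The terms written with $\varrho$ are the densities $\rho_5$,
$\rho_6$, $\rho_1$ and $\frac12\rho_2$ of \cite{FNP}. The terms $\ZZ(\Lambda)$ do not
depend on $\sigma_1$ and $\sigma_2$. They cancel in relative amplitudes, which is why
the bound states do not appear there.

\subsection{A-B overlaps}

Only the continuous states with $n=w=0$ couple to both branes, and the overlap of
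their Ishibashi states is $\tq^{P^2/\ka}/\eta(2iT)$.

\medskip
\noindent$\bullet$ \emph{D0 -- D1}

The product of the wavefunctions is $2\ka^{-1/2}\cos(4\pi\sigma P/\ka)$, so that
\begin{equation}\label{D0D1}
Z_{\rm D0,D1}=\lambda^{\rm tw}_\sigma~.
\end{equation}
This is a single twisted representation, of weight
$\frac1{16}+(\sigma^2+\frac14)/\ka$. Its multiplicity is one, so the D1-brane is
minimally normalized.

\medskip
\noindent$\bullet$ \emph{D1 -- D2}

Here $\bar\Psi_1\Psi_2=2\ka^{-1/2}\mathsf c_1\mathsf c_2\,\Omega(p,0)^2$ and
$A=\sqrt\ka/\pi^2$. By (\ref{DeltaC}), the second term of (\ref{cut}) sums to
\[
\frac{\sqrt\ka}{2\pi\,\eta(2iT)}\Big[L+c_2-2\sum_{r,s\ge1}\frac{(-1)^r\tq^{\,rs}}{a_{rs}}\Big]~.
\]
The series is transformed in (\ref{Utw}). The result is
\begin{gather}\label{D1D2}
Z_{\rm D1,D2}=\int_0^\infty dP\,\Big\{\varrho[2\mathsf c_1\mathsf c_2\cosh^2\pi p]
+\frac4\pi\Big[\frac{L_o}{2}+\xi^{\rm tw}(P)+\Delta^{\rm tw}(P)\Big]\Big\}\lambda^{\rm tw}_P~,\\
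\xi^{\rm tw}=c_3+\sum_{r\ge0}\sum_{x>0}\Big(\frac1{a_{rx}}-\ell_{a_{rx}}\Big)~,\qquad
\Delta^{\rm tw}=-\sum_{r\ge1}\sum_{x>0}q^{rx}\ell_{a_{rx}}~,\nonumber
\end{gather}
where $a_{rx}=(r+x\ka)/2$. There are four channels, for two ends and two sheets,
and there are no bound states. The function $\Delta^{\rm tw}$ is the neutral term of
(\ref{Delta}) with half-integer modes. We have not derived it independently as the
determinant of the twisted reflection matrix. Equation (\ref{D1D2}) and the
absence of bound states do not depend on that identification.

\section{Physical interpretation}

In this Section we compare the exact spectra with the geometry of the branes.
The semiclassical arguments serve as checks and are not used in the derivation.

\subsection{Marginal modes}

Consider a single D1- or D2-brane, so that $\theta_{12}=\alpha_{12}=0$. In both cases
the discrete spectrum contains
\begin{equation}
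(j,m)=(1,0)\qquad\text{and}\qquad(j,m)=(\tfrac k2-1,\tfrac k2)
\end{equation}
precisely when $k>3$. These representations are conjugate, and by (\ref{weight})
they have weight one.

The D1-brane follows the curve $\sinh\rho\,\sin(\theta-\theta_0)=\sinh\rho_{min}$. A
change of $\rho_{min}$ displaces it by an amount of order $e^{-\rho}$. This is the
falloff $e^{-j\phi/2}$ with $j=1$, and it is square integrable in the worldvolume
measure $e^\rho d\rho$. The gauge field along the brane has a zero mode with the same
falloff in Lorenz gauge. These account for the two marginal states. For $k<3$
the spin $j=1$ lies outside the range in (\ref{main}), and they leave the spectrum.
The moduli $\theta$ and $\alpha$ change the branes at infinity and correspond to no
normalizable state.

\subsection{The D2-brane at large level}

In units in which the cigar metric is $d\rho^2+\tanh^2\!\rho\,d\theta^2$, the D2-brane
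carries the flux \cite{Fotopoulos,FNP}
\begin{equation}
F_{\rho\theta}=\pm\frac{C\tanh\rho}{\sqrt{\cosh^2\rho-C^2}}~,\qquad C=\cosh\rho_{min}>1~,
\end{equation}
with one sign on each sheet. The coordinate $y\in\R$ defined by
$\sinh\rho=\sinh\rho_{min}\cosh y$ covers both sheets. The open string metric is
$dy^2+\coth^2\!y\,d\theta^2$, and the measure $\cosh\rho\,\sqrt{\det(g+F)}\,d\rho$ is
proportional to $\cosh y\,dy$. After absorbing the measure into the wavefunction,
the tachyon of angular momentum $n$ has
\begin{equation}\label{PT}
kL_0=-\partial_y^2+n^2+\frac14-\frac{n^2-\frac14}{\cosh^2y}~.
\end{equation}
This P\"oschl--Teller operator has $|n|$ bound states, with $kL_0=n^2-j(j-1)$ for
$j=1,\dots,|n|$. They are the large $k$ limits of the states $(j,n)$ with
$1\le j\le n$ in $\ZZ(\Z)$, and of their conjugates in $\ZZ(\frac k2+\Z)$.

The continuum also agrees. Let $k\to\infty$ with $\sigma/k$ fixed and nonzero. Only
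$s=0$ survives in (\ref{xi}). In $\varrho$ we rescale $p$ by $\ka$ and replace
$\mathsf c_1\mathsf c_2$ by its mean value $\frac12$. Up to constants this gives
\[
\xi\to\re\psi(iP)+\re\psi(\ha+iP)~,\qquad
\varrho[\mathsf c_1\mathsf c_2\cosh2\pi p]\to-\frac2\pi\re\psi(\ha+iP)~.
\]
The density of primaries in the two channels $Z_\pm(n)$ therefore tends to
\begin{equation}
\frac1\pi\re\Big[2\psi(iP)-\psi(\ha+n+iP)-\psi(\ha-n+iP)\Big]+\text{const}~.
\end{equation}
This is $\frac1\pi\partial_P\arg\mathcal T$ for the transmission amplitude of (\ref{PT}),
\[
\mathcal T=\frac{\Gamma(\frac12+n-iP)\,\Gamma(\frac12-n-iP)}{\Gamma(-iP)\,\Gamma(1-iP)}~.
\]

The other bound states with weights of order $1/k$ have $j,m\in\frac k2+\Z$ and
$\frac12<j\le m$, or are conjugate to these. They are strings joining the two
sheets. Far from $\rho_{min}$ such a string is a charged particle in a magnetic field
that decays as $e^{-\rho}$, so that
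$kL_0=-\partial_\rho^2+\frac14+(m-ge^{-\rho})^2$ with a constant $g$. For $g>0$ this
Morse operator has the levels $kL_0=m^2-j(j-1)$ with $j=m,m-1,\dots$ above $\frac12$,
again as in (\ref{D2D2}).

\section{Summary and conclusions}

We have computed the annulus amplitudes of the D0-, D1- and double-sheeted
D2-branes of the cigar at all real levels $k>2$, without subtracting a reference
amplitude. The results are eqs.\ (\ref{D1D1})--(\ref{D1D2}). They contain the
previously known relative densities, and in addition the bound states
(\ref{main}), the absolute densities and the mixed overlaps. The bound states
arise entirely from the second term of (\ref{closed}), that is, from the phase
with which closed strings of vanishing radial momentum are reflected.

The annulus determines only the determinant of the boundary reflection matrix,
and we have not examined the other sewing constraints. We have also left aside the
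A-type class 2 and B-type class 3 states of \cite{FNP}. It would be interesting to
compute the couplings of the bound states, and to compare (\ref{block}) with the
partition function of the open spin chain in \cite{FGK}.

\appendix

\section{The determinant of the reflection matrix}

Determinants of this kind are known for Wakimoto modules \cite{Frenkel}, and
products of the charged type appear in \cite{BKKL,BKL}. We derive the form that we
need. Let $X$ and $\varphi$ be chiral bosons with propagator $-\log z$, and $Y$ one
with propagator $+\log z$. The currents \cite{Nemeschansky}
\[
J^\pm=\Big(i\sqrt{\tfrac k2}\,\partial X\pm\sqrt{\tfrac\ka2}\,\partial\varphi\Big)
e^{\pm i\sqrt{2/k}\,(X+Y)}~,\qquad J^3=-i\sqrt{\tfrac k2}\,\partial Y
\]
generate the affine algebra. They act on the Fock module $\mathbb F_j$ built on the
states $|m\rangle=e^{-j\sqrt{2/\ka}\,\varphi+i\sqrt{2/k}\,m(X+Y)}$, with $m$ in a coset of $\Z$,
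and $J_0^\pm|m\rangle=(m\pm j)|m\pm1\rangle$. The subspace of charge $m$ is $F_{j,m}$ times
the Fock space of $Y$.

Let $M_j$ be the affine module induced from these ground states. At level $N$ and
charge $m$ it has a basis of $p_3(N)$ ordered monomials in the negative modes, where a
monomial of charge $Q$ acts on $|m-Q\rangle$. Let $D_N(j)$ be the determinant of the
natural map $M_j\to\mathbb F_j$ from this basis to the oscillator basis. It is a
polynomial in $j$ and $m$.

The Fock pairing of $\mathbb F_j$ with $\mathbb F_{1-j}$ is contravariant, so
$D_N(j)D_N(1-j)$ is proportional to the Shapovalov determinant. When $m-j$ is a large
positive integer, this is the determinant for a lowest weight Verma module, divided
by the norms of the ground states involved. The Kac--Kazhdan formula \cite{KK} then
gives
\begin{equation}\label{KK}
D_N(j)D_N(1-j)\propto\prod_{r,s\ge1}\big[(j-\ha)^2-a_{rs}^2\big]^{p_3(N-rs)}~.
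\end{equation}
By polynomiality this holds for all $m$, with a prefactor that depends on $k$ and
$m-j$. The symmetry $j\to1-j$ shows that it depends only on $k$. Hence $D_N$ is
independent of $m$.

To distribute the factors in (\ref{KK}), let $k\to\infty$ with $\hat\jmath=j/k$ fixed. At a
given level the rescaled currents become linear in the oscillators:
\begin{equation}\label{class}
\frac{J^+_{-s}+J^-_{-s}}{\sqrt{2k}}\to\Big(1+\frac{2\hat\jmath}{s}\Big)\alpha^X_{-s}
+\frac{2\hat\jmath}{s}\,\alpha^Y_{-s}~,
\end{equation}
while $J^+_{-s}-J^-_{-s}$ and $J^3_{-s}$ tend to fixed multiples of $\alpha^\varphi_{-s}$ and
$\alpha^Y_{-s}$. The rescaled $D_N$ thus tends to a nonzero polynomial whose roots are
at $\hat\jmath=-s/2$. By Hurwitz's theorem $D_N$ has no root at $j=\frac12+a_{rs}$ for large $k$.
Therefore
\begin{equation}\label{DN}
D_N(j)\propto\prod_{r,s\ge1}\big(j-\ha+a_{rs}\big)^{p_3(N-rs)}
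\end{equation}
for large $k$, and for all $k>2$ by analyticity.

For generic $j$ and $m$ the intertwiner $\mathbb F_j\to\mathbb F_{1-j}$ acts on the ground
states as $|m\rangle\mapsto\mathcal N(m)|m\rangle$, where
$\mathcal N(m+1)/\mathcal N(m)=(m+1-j)/(m+j)$. It commutes with $J^3$, so at charge $m$ it
equals $\mathcal N(m)\,\RR\otimes1$. It follows that
\[
\det(\RR\otimes1)_N=\frac{D_N(1-j)}{D_N(j)}\prod_{\text{monomials}}\frac{\mathcal N(m-Q)}{\mathcal N(m)}~,\qquad
\frac{\mathcal N(m\pm|Q|)}{\mathcal N(m)}=\prod_{0<x<|Q|}\frac{x\pm m-iP}{x\pm m+iP}~.
\]
The product formula for $\theta_1$ in (\ref{theta}) shows that the monomials with $Q>x$,
or equally those with $Q<-x$, are counted by $S(-x)\prod_n(1-q^n)^{-3}$. Removing the
oscillators of $Y$ gives (\ref{det}).

Now let $m=0$ and extend $\CC$ by $Y\to-Y$. It exchanges monomials of charges $Q$ and
$-Q$, and $\mathcal N$ is even. The charged factors are then the same on the even and odd
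subspaces and drop out of (\ref{DeltaC}). Write $D_N=D_N^+D_N^-$ for these subspaces,
and take $\ka$ irrational and $j=\frac12-a_{rs}$. By (\ref{DN}), the kernel of
$M_j\to\mathbb F_j$ starts at level $rs$ with one vector of each charge. These vectors
generate a module $M_{j'}$ with $2j'-1=r-s\ka$, which is irreducible by (\ref{KK}). Its
dimension at level $N$ and fixed charge is $p_3(N-rs)$, the full order of the zero of
$D_N$. The orders of the zeros of $D_N^\pm$ are therefore the dimensions of its
$\CC$-eigenspaces. Their difference has the generating function
$\epsilon_{rs}q^{rs}\Tr\,\CC q^N$, with a sign $\epsilon_{rs}$. In the limit (\ref{class}) the zero
at $\hat\jmath=-s/2$ counts the odd oscillators $\alpha^X_{-s}$. This gives
$\sum_r\epsilon_{rs}q^{rs}=\sum_{r\ge1}(-q^s)^r$, so $\epsilon_{rs}=(-1)^r$. The result extends to
all $k>2$ by analyticity, which proves (\ref{DeltaC}).

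\section{Derivation of the modular identity}

Let $\Lambda=m_0+\beta\Z$ and $G(u)=\sqrt{\ka t/2}\,e^{-\pi\ka tu^2/2}$. We evaluate
\begin{equation}\label{I}
I_\varepsilon=\sum_{m\in\Lambda}q^{m^2/k}\int_\varepsilon^{1-\varepsilon}du\;G(u)\sum_xS(x)\,e^{2\pi tu(m-x)}
\end{equation}
in two ways, dropping terms that vanish as $\varepsilon\to0$. The sum over $x$ converges
absolutely and uniformly on the range of integration. The sums over $m$ and $\mu$ are
Gaussian and commute with the limit. We use, with Euler's constant $\gamma$,
\begin{equation}\label{abel}
\sum_{x>0}\frac{e^{-\delta(x+z)}}{x+z}=-\log(\delta e^\gamma)-\psi(\ha+z)+o(1)~,\qquad\delta\to0~.
\end{equation}

\paragraph{Closed string form.}
The modular transformation of $\theta_1$, together with (\ref{theta}) and (\ref{Sid}), gives
\[
\sum_xS(x)q^{ux}=Te^{-\pi tu^2}h(u)~,\qquad
h(u)=\frac{\tilde\eta^3}{\theta_1(u|iT)}=\frac1{2\sin\pi u}-2\sum_{x>0}\tilde S(-x)\sin2\pi xu~.
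\]
Moreover $q^{m^2/k}e^{2\pi tum}=q^{(m-ku/2)^2/k}e^{\pi tku^2/2}$. The three Gaussians in $u$
cancel because $k-\ka-2=0$. Applying (\ref{poisson}), we find
\[
I_\varepsilon=\frac{T\sqrt{k\ka}}{2\beta}\sum_\mu e^{4\pi i\mu m_0/k}\,\tq^{\,\mu^2/k}
\int_\varepsilon^{1-\varepsilon}du\;h(u)\,e^{-2\pi i\mu u}~.
\]
The last integral follows from
\[
\int_0^1du\,\sin(2\pi xu)\,e^{-2\pi i\mu u}=\frac{1+e^{-2\pi i\mu}}{4\pi}\Big(\frac1{x+\mu}+\frac1{x-\mu}\Big)~.
\]
For the singular part of $h$ we may replace the sharp cutoff by the substitution
$1/(2\sin\pi u)\to\sum_{x>0}e^{-2\pi\varepsilon x}\sin2\pi xu$. Near an endpoint this changes
$1/u$ into $u/(u^2+\varepsilon^2)$, which has the same integral up to $o(1)$. Using
(\ref{abel}), we obtain
\begin{equation}\label{Iclosed}
I_\varepsilon=\frac{T\sqrt{k\ka}}{8\pi\beta}\sum_\mu e^{4\pi i\mu m_0/k}\big(1+e^{-2\pi i\mu}\big)
\tq^{\,\mu^2/k}\big[\Upsilon_{\rm ch}(\mu)-2\log(2\pi\varepsilon e^\gamma)\big]~,
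\end{equation}
where $\Upsilon_{\rm ch}=-\psi(\frac12+\mu)-\psi(\frac12-\mu)+2\tilde\Delta_{\rm ch}(0,\mu)$. This form
also shows that the terms of (\ref{identity}) are regular at half-integer $\mu$.

\paragraph{Open string form.}
Since $G(u)=t\int_\R dP\,q^{P^2/\ka}e^{-2\pi itPu}$, for real $a$ and $\delta$ we have
\begin{equation}\label{edef}
\int_\delta^\infty du\,G(u)e^{2\pi tau}=\vartheta(a)\,q^{-a^2/\ka}+e_\delta(a)~,\qquad
e_\delta(a)=-\int_\R\frac{dP}{2\pi}\,q^{P^2/\ka}\,\frac{e^{2\pi t\delta(a-iP)}}{a-iP}~,
\end{equation}
where $\vartheta$ is the step function. For $a<0$ this follows by direct integration,
and for $a>0$ by integrating over the complementary half-line. At $a=0$ we take
$\vartheta(0)=\frac12$ and the principal value. Note that $e_{-\delta}(-a)=-e_\delta(a)$. Shifting
$u$ by one in the integral from $1-\varepsilon$ to infinity gives
\[
\int_\varepsilon^{1-\varepsilon}du\,G(u)e^{2\pi tau}=\big[\vartheta(a)-\vartheta(a-\tfrac\ka2)\big]q^{-a^2/\ka}
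+e_\varepsilon(a)+q^{\ka/4-a}\,e_\varepsilon(\tfrac\ka2-a)~.
\]
We insert this in (\ref{I}) with $a=m-x$. With $j=a+\frac12$, the first term produces
$\eta^2$ times the discrete characters in (\ref{block}). In the third term we put
$m'=m-\frac k2$ and $x'=1-x$. Then $\frac\ka2-a=-m'-x'$, and (\ref{Sid}) gives
\[
q^{m^2/k+\ka/4-a}S(x)=q^{m'^2/k}q^{x-\frac12}S(x)=q^{m'^2/k}S(x')~.
\]
The second and third terms thus involve the same function,
$W(m)=\sum_xS(x)e_\varepsilon(m-x)$, and
\begin{equation}\label{Iopen}
I_\varepsilon=\eta^2\sum_{m\in\Lambda}\sideset{}{'}\sum_j\lambda^d_{j,m}
+\sum_{m\in\Lambda}q^{m^2/k}W(m)+\sum_{m\in\Lambda-\frac k2}q^{m^2/k}W(-m)~.
\end{equation}
For $x>0$ we write $S(x)=1-S(-x)$ and apply (\ref{abel}) to the first term. The
remaining sums converge at $\varepsilon=0$, and we find
\begin{equation}
W(m)=\frac1\pi\int_0^\infty dP\,q^{P^2/\ka}\Big[\Delta_{\rm ch}(P,m)-\re\psi(\ha-m+iP)
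-\log(2\pi t\varepsilon e^\gamma)\Big]~.
\end{equation}

\paragraph{Comparison.}
Let $v=\frac1\pi\int_0^\infty dP\,q^{P^2/\ka}=\frac1{2\pi}\sqrt{\ka/2t}$. By (\ref{poisson}),
\begin{equation}\label{vol}
\frac{T\sqrt{k\ka}}{8\pi\beta}\sum_\mu e^{4\pi i\mu m_0/k}\big(1+e^{-2\pi i\mu}\big)\tq^{\,\mu^2/k}
=\frac v2\Big(\sum_{m\in\Lambda}+\sum_{m\in\Lambda-\frac k2}\Big)q^{m^2/k}~.
\end{equation}
Hence $\log(2\pi\varepsilon e^\gamma)$ cancels between (\ref{Iclosed}) and (\ref{Iopen}). The part
$\Upsilon_{\rm ch}$ of the left side of (\ref{identity}) therefore gives the discrete
characters, the terms $\Delta_{\rm ch}$ and $\psi$ of (\ref{Zpm}), and an extra $-\log t$ in
the bracket of (\ref{Zpm}).

The rest of $L+\Upsilon$ is $L+c_0-2U$, where $U=\sum_{r,s\ge1}\tq^{\,rs}/a_{rs}$. It does not
depend on $\mu$, so by (\ref{vol}) it contributes $v(\frac12L+\frac12c_0-U)\,q^{m^2/k}/\eta^2$ to
each channel. In Appendix C we show that, for a suitable $c_1$,
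\begin{equation}\label{neutral}
v\Big(\frac{c_0}{2}-U\Big)=-\frac14+\frac1\pi\int_0^\infty dP\,q^{P^2/\ka}
\Big[\Delta_0(P)+\xi(P)+\Big(1+\frac1\ka\Big)\log t\Big]~.
\end{equation}
The logarithms add up to $\frac1\ka\log t$, which turns $\frac12L$ into $\frac12L_o$. This
proves (\ref{identity}).

\section{Modular transformation of the neutral series}

For real $y$ and $z$ define
\[
K(y,z)=\ha(\sgn y+\sgn z)\,q^{yz}~,\qquad
g(y,z)=2\pi t\int_0^\infty du\;K\big(y+\tfrac{\ka u}{2},\,z+\tfrac u2\big)~.
\]
The integral of $K$ over a complete line in this direction vanishes, so $g$ is even.
With $a=\frac12(|y|+\ka|z|)$ one finds
\[
g=\begin{cases}q^{yz}\,b(a)~,&yz\ge0~,\\ b(a)~,&yz\le0~,\end{cases}\qquad\quad
b(a)=2\pi t\int_0^\infty du\;q^{au+\ka u^2/4}~.
\]
At large $a$ we have $b(a)=1/a+O(a^{-3})$. From (\ref{edef}) with $\delta=0$,
\begin{equation}\label{vb}
v\,b(0)=\frac12~,\qquad v\,b(a)=\frac1\pi\int_0^\infty dP\,q^{P^2/\ka}\,\ell_a(P)\quad(a>0)~.
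\end{equation}

Let $d=g-g'$, where the prime refers to a second value $t'$ of the modulus. The
function $d$ is continuous. It is also integrable: apart from terms $O(a^{-3})$, it is
$(q^{yz}-q'^{\,yz})/a$ for $yz>0$, and integrating this over the smaller variable leaves
$O(a^{-2})$.

We take Fourier transforms with the kernel $e^{-2\pi i(y\hat y+z\hat z)}$. Integrating $K$
over $z$ gives $1/(2\pi(ty+i\hat z))$, and the integral over $y$ is then a residue. The
result is $\hat K=-iT\tilde K$. Since $(\ka\partial_y+\partial_z)g=-4\pi tK$, the continuous
function $\hat d$ is
\[
\hat d(\hat y,\hat z)=\frac{2\,(\tilde K-\tilde K')(\hat y,\hat z)}{\ka\hat y+\hat z}~,
\]
and it vanishes for $\hat y\hat z\le0$. Poisson summation now gives
\begin{equation}\label{P2}
\sum_{r,s\in\Z}d(r+y,s+z)=2\sum_{r,s\ge1}\frac{\tq^{\,rs}-\tq'^{\,rs}}{a_{rs}}\,\cos2\pi(sy+rz)~.
\end{equation}
Both sides converge locally uniformly for $y,z\notin\Z$, so the equality holds
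pointwise there.

Let $y,z\to0$. The limit can be taken term by term, except on the row $s=0$ and the
column $r=0$. Up to terms with a summable bound, the row contains
\[
\sum_{r\ge1}\frac2r\big(q^{r|z|}-q'^{\,r|z|}\big)\ \longrightarrow\ 2\log\frac{t'}{t}~,
\]
although each term tends to zero. The column gives $\frac2\ka\log(t'/t)$ in the same way.
Separating the dependence on $t$ and $t'$, we conclude that
\begin{equation}
U=\frac{b(0)}{2}+\sum_{r,s\ge1}q^{rs}b(a_{rs})
+\sum_{r,s\ge0,\ (r,s)\ne(0,0)}\Big[b(a_{rs})-\frac1{a_{rs}}\Big]-\Big(1+\frac1\ka\Big)\log t+c_4~.
\end{equation}
Multiplying by $-v$ and using (\ref{vb}) proves (\ref{neutral}).

If instead we set $z=\frac12$ and let $y\to0$ in (\ref{P2}), only the column gives a
logarithm. We obtain
\begin{equation}\label{Utw}
\sum_{r,s\ge1}\frac{(-1)^r\tq^{\,rs}}{a_{rs}}=\sum_{r\ge1}\sum_{x>0}q^{rx}b(a_{rx})
+\sum_{r\ge0}\sum_{x>0}\Big[b(a_{rx})-\frac1{a_{rx}}\Big]-\frac1\ka\log t+c_5~.
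\end{equation}
Together with (\ref{vb}) and $\sqrt\ka/(2\pi\eta(2iT))=2v/\eta(it/2)$, this gives (\ref{D1D2}).

\end{document}
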